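\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{structure}{Structure of the paper}

\DeclareMathOperator{\re}{Re}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\fourier}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Control of maximal singular integrals without parity]{Control of maximal singular integrals \\ by singular integrals for kernels without parity}
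\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maximal singular integral, Riesz transform, Cotlar's inequality}
\subjclass[2020]{42B15, 42B20, 42B25}

\begin{abstract}
We characterise the smooth homogeneous singular integrals $T$ on $\R^d$ whose maximal truncation satisfies $\|T_* f\|_p \le C \|T f\|_p$ for a given $p \in [2, \infty)$. For real kernels which are even or odd, this was done by Mateu, Orobitg, Pérez, Verdera and Bosch-Camós; in that case the inequality does not depend on $p$, and it is equivalent to a pointwise bound. We prove that in the plane this equivalence extends to all kernels of class $C^{15}$. In every dimension $d \ge 3$ it fails for kernels without parity, and it fails for even kernels of class $C^k$, however large $k$ is.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following problem: for which homogeneous singular integrals $T$ on $\R^d$, $d \ge 2$, and which $p \in (1, \infty)$, do we have
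\begin{equation}\label{eq:control}
 \|T_* f\|_p \le C \|T f\|_p
\end{equation}
for all Schwartz functions $f$? Here
\[
 T_s f(x) = \int_{|y| > s} \frac{\Omega(y / |y|)}{|y|^d} \, f(x - y) \, dy , \qquad T f = \lim_{s \to 0^+} T_s f , \qquad T_* f = \sup_{s > 0} |T_s f| ,
\]
and $\Omega \not\equiv 0$ is a complex-valued function on the unit sphere $\sph$, with mean zero. The classical theory gives~\eqref{eq:control} with $\|f\|_p$ on the right-hand side, which is weaker when $T$ is not invertible. We also consider two pointwise variants of~\eqref{eq:control}:
\begin{align}
 T_* f & \le C M(T f) , \label{eq:control:m} \\
 T_* f & \le C M^2(T f) , \label{eq:control:mm}
\end{align}
where $M$ is the Hardy--Littlewood maximal operator and $M^q$ is its $q$th iterate.

The answer depends on the expansion of $\Omega$ in spherical harmonics, which we write as
\[
 \Omega = \sum_{n = 1}^\infty c_n P_n , \qquad c_n = \frac{\Gamma(\frac{d + n}{2})}{\pi^{d / 2} \Gamma(\frac{n}{2})} ,
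\]
with $P_n$ a homogeneous harmonic polynomial of degree $n$. The operator that corresponds to $c_n P_n$ is the Riesz transform $R^{(P_n)}$ of order $n$. The Fourier symbols of $R^{(P_n)}$ and $T$ are
\[
 m_n(\xi) = (-i)^n P_n\biggl(\frac{\xi}{|\xi|}\biggr) \qquad \text{and} \qquad m(\xi) = \sum_{n = 1}^\infty m_n(\xi) .
\]

The problem originates in the work of Mateu and Verdera~\cite{mv}. For smooth real $\Omega$ and $p = 2$, it was solved by Mateu, Orobitg and Verdera in~\cite{mov} (when $\Omega$ is even), and by Mateu, Orobitg, Pérez and Verdera in~\cite{mopv} (when $\Omega$ is odd). Their condition says that a single homogeneous harmonic polynomial $P$ divides every $P_n$, and $m / P$ is a smooth function with no zeros on $\sph$. It is equivalent to~\eqref{eq:control:m} in the even case, and to~\eqref{eq:control:mm} in the odd case. Bosch-Camós, Mateu and Orobitg showed in~\cite{bmo} that the same condition characterises~\eqref{eq:control} for every $p$. See~\cite{verdera} for a survey.

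These results leave out two cases, and to our knowledge neither has been treated since. The first is that of kernels which are neither even nor odd, or which are not real. The symbol is then no longer a multiple of a real function, its zero set may have any codimension, and~\eqref{eq:control} may hold although the polynomials $P_n$ have no common factor. The second is that of finite smoothness: it is asked at the end of~\cite{mov} whether the theorem proved there remains true for $\Omega$ of class $C^k$, for some finite $k$. We deal with both.

By Hilbert's basis theorem, the ideal of $\C[x_1, \ldots, x_d]$ generated by all the polynomials $P_n$ is generated by $P_1, \ldots, P_N$ for some $N$. We fix such an $N$. We also fix a smooth radial function $\ph$ with $\ph(\xi) = 1$ for $|\xi| \le 1$ and $\ph(\xi) = 0$ for $|\xi| \ge 2$, and we let $\psi(\xi) = \ph(\xi) - \ph(2 \xi)$.

\begin{theorem}
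\label{thm:main}
Suppose that $\Omega$ is smooth.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Inequality~\eqref{eq:control} holds with $p = 2$ if and only if
\begin{equation}\label{eq:condition}
 |P_1| + \ldots + |P_N| \le C |m| \qquad \text{on } \sph .
\end{equation}
\item If~\eqref{eq:control} holds for some $p \in (1, \infty)$, then~\eqref{eq:condition} holds.
\item For $p \in [2, \infty)$, inequality~\eqref{eq:control} holds if and only if~\eqref{eq:condition} holds and $\psi m_n / m$ is a Fourier multiplier on $L^p(\R^d)$ for $n = 1, \ldots, N$.
\end{enumerate}
\end{theorem}

Condition~\eqref{eq:condition} implies that $m \ne 0$ almost everywhere, so the quotients in (c) make sense. Theorem~\ref{thm:main} comes from a two-sided estimate, valid for every smooth kernel. Let $\Delta_j$ be the Littlewood--Paley operator with symbol $\psi(2^{-j} \xi)$, and let $\Delta_* h = \sup_{j \in \Z} |\Delta_j h|$.

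\begin{theorem}
\label{thm:norm}
If\/ $\Omega$ is smooth and $p \in (1, \infty)$, then, for all Schwartz functions $f$,
\[
 C^{-1} \|T_* f\|_p \le \|T f\|_p + \sum_{n = 1}^N \bigl\|\Delta_* R^{(P_n)} f\bigr\|_p \le C \|T_* f\|_p .
\]
\end{theorem}

For $p < 2$ this also gives a necessary and sufficient condition for~\eqref{eq:control}, but when $d \ge 3$ we have not reduced it to a condition on the symbols alone.

The next result identifies what separates~\eqref{eq:control:m} from~\eqref{eq:control:mm}.

\begin{theorem}
\label{thm:pointwise}
Suppose that $\Omega$ is smooth, that~\eqref{eq:condition} holds, and that $m_n / m$ extends to a function of class $C^{2 d + 1}$ on $\sph$ for $n = 1, \ldots, N$. Then~\eqref{eq:control:mm} holds. Furthermore, \eqref{eq:control:m} holds if and only if
\begin{equation}\label{eq:parity}
 \Omega(\theta) \bigl(m(\theta) - m(-\theta)\bigr) = 0 \qquad \text{for all } \theta \in \sph .
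\end{equation}
\end{theorem}

Combined with the result of~\cite{mopv}, this shows that~\eqref{eq:control:m} fails for every smooth real odd kernel. On the other hand, it holds for some kernels which are not even; see Section~\ref{sec:plane}.

In the plane, the equivalence of integral and pointwise control requires neither parity nor infinite smoothness.

\begin{theorem}
\label{thm:plane}
If\/ $d = 2$ and $\Omega \in C^{15}(\sph)$, then the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \eqref{eq:control} holds for some $p \in (1, \infty)$;
\item \eqref{eq:control} holds for all $p \in (1, \infty)$;
\item \eqref{eq:control:mm} holds;
\item every zero of $m$ on $\sph$ is simple, and it is a zero of every $P_n$.
\end{enumerate}
Inequality~\eqref{eq:control:m} holds if and only if\/ \textup{(d)} and~\eqref{eq:parity} are satisfied. In particular, for even $\Omega$ it is equivalent to \textup{(a)--(d)}.
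\end{theorem}

We have not tried to optimise the number $15$. In higher dimensions neither assumption can be dropped.

\begin{theorem}
\label{thm:examples}
Let $d \ge 3$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If\/ $T = R^{(P_2)} + R^{(P_3)}$, where
\[
 P_2(x) = x_1^2 + x_2^2 - 2 x_3^2 , \qquad P_3(x) = 3 x_1^2 x_2 - x_2^3 - 3 \sqrt{2} \, x_1 x_2 x_3 ,
\]
then~\eqref{eq:control} holds for $p = 2$, and for no other $p \in (1, \infty)$.
\item For every $k \ge 1$ there is a real even $\Omega \in C^k(\sph)$ such that~\eqref{eq:control} holds for $p = 2$, but the estimate $T_* f \le C M^q(T f)$ fails for every $q \ge 1$.
\end{enumerate}
\end{theorem}

Thus, the question about $C^k$ kernels has a positive answer if $d = 2$, and a negative one if $d \ge 3$.

Our method is taken from the paper of Kucharski and Kwaśnicki~\cite{kk} on a single Riesz transform. There, the truncated transform is written as the convolution of the full transform with an explicit radial kernel, and the maximal inequality is read off this kernel by comparing it with mixtures of Stein's generalised spherical means. The factorisation itself goes back to~\cite{mv,mov,mopv} and~\cite{kw,kwz}. We apply the method to all harmonic components of $T$ at once, and this calls for three further ingredients. The first is a kernel estimate which is polynomial in the order and survives composition with a singular integral. The second is Malgrange's division theorem, which reduces infinitely many components to $N$. The third is the linear independence of the radial symbols, which allows us to recover each component from the truncations of $T$. The proofs of Theorems~\ref{thm:main}--\ref{thm:examples} do not use the characterisations found in~\cite{bmo,mopv,mov}.

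\begin{notation}
Constants written as $C$ may depend on $d$, $\Omega$, $p$ and on fixed auxiliary objects, but never on $f$, $x$, $n$ or a scale parameter. Constants $C_d$ depend only on $d$ and $\ph$. Pointwise inequalities are understood almost everywhere. We always let $l = 2 d + 1$.

We use the Fourier transform $\fourier f(\xi) = \int e^{-i \xi \cdot x} f(x) \, dx$, and $a(D)$ is the multiplier with symbol $a$. For a kernel $W$ we write $W_s(x) = s^{-d} W(x / s)$. Functions on $\sph$ are extended to $\R^d \setminus \{0\}$ so that they are homogeneous of degree zero, and the norms $\|\cdot\|_{C^k}$ are taken on $\sph$.

Recall that spherical harmonics of degree $n$ form a space of dimension at most $C_d n^{d - 2}$, and that they satisfy Bernstein's inequality $\|Y\|_{C^k} \le C_{d, k} n^k \|Y\|_\infty$. For a real orthonormal basis of this space (with respect to the normalised surface measure), the sum of squares is constant, equal to the dimension.
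\end{notation}

\begin{structure}
Section~\ref{sec:kernels} contains the estimates of the factorisation kernels. In Section~\ref{sec:proof} we reduce the problem to finitely many components (Section~\ref{sec:division}), prove the two halves of Theorem~\ref{thm:norm} (Sections~\ref{sec:upper} and~\ref{sec:lower}), and derive Theorems~\ref{thm:main}, \ref{thm:pointwise} and~\ref{thm:plane} (Sections~\ref{sec:integral}, \ref{sec:pointwise} and~\ref{sec:plane}). The examples of Theorem~\ref{thm:examples} are given in Section~\ref{sec:examples}.
\end{structure}

\section{The factorisation kernels}
\label{sec:kernels}

\subsection{The radial symbol}

By Bochner's relation (see Chapter~IV in~\cite{sw}), the symbol of the truncated Riesz transform $R_s^{(P_n)}$ is $b_n(s |\xi|) m_n(\xi)$, where
\begin{equation}\label{eq:b}
 b_n(r) = (2 \pi)^{d / 2} c_n \int_r^\infty t^{-d / 2} J_{d / 2 + n - 1}(t) \, dt , \qquad b_n(0) = 1 .
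\end{equation}
In other words, $R_s^{(P_n)} f = B_s^{(n)} * R^{(P_n)} f$, where $\fourier B^{(n)}(\xi) = b_n(|\xi|)$. This is the kernel studied in~\cite{kk}. By the power series of the Bessel function and Eq.~10.14.4 in~\cite{nist},
\[
 b_n'(z) = -\frac{2^{1 - n} \Gamma(\frac{d + n}{2})}{\Gamma(\frac{n}{2}) \Gamma(\frac{d}{2} + n)} \, z^{n - 1} u_n(z) ,
\]
where $u_n$ is entire, $u_n(0) = 1$ and $|u_n(z)| \le e^{|z|}$. Hence, $b_n - 1$ is an entire function with a zero of order exactly $n$ at the origin, and
\begin{equation}\label{eq:b:small}
 |b_n(z) - 1| \le \frac{|z|^n e^{|z|}}{\Gamma(\frac{n}{2})} .
\end{equation}
By Cauchy's estimates, $b_n$ and each of its derivatives are bounded on compact sets uniformly in $n$.

\subsection{A jump across the sphere}

For $x \ne 0$ we write $\omega = x / |x|$ and $\delta = \bigl| |x| - 1 \bigr|$. The following lemma is a quantitative form of the comparison of a ball with a half-space, which was used for even kernels in~\cite{mov}.

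\begin{lemma}
\label{lem:jump}
Suppose that $|\eta(y)| \le (1 + |y|)^{-l}$, $\int \eta = 0$, $\|Z\|_{C^1} \le 1$, and let $K(y) = Z(y) |y|^{-d} \ind_{\{|y| > 1\}}$. If\/ $t \in (0, \frac{1}{4}]$, then
\begin{align}
 |\eta_t * K(x)| & \le C_d \, \frac{t}{\delta} \, (1 + |x|)^{-d} && \text{when } \delta > t , \label{eq:jump:far} \\
 \biggl| \eta_t * K(x) - Z(\omega) \int_{y \cdot \omega < 0} \eta(y) \, dy \biggr| & \le C_d \biggl(\frac{\delta}{t} + t\biggr) && \text{when } \delta \le t . \label{eq:jump:near}
\end{align}
\end{lemma}

\begin{proof}
Let $\delta > t$, and write $\eta_t * K(x) = \int \eta_t(y) (K(x - y) - K(x)) \, dy$. If $|y| \le \delta / 2$, then the segment from $x$ to $x - y$ does not meet $\sph$, and $|K(x - y) - K(x)| \le C_d |y| (1 + |x|)^{-d - 1}$. For the other $y$ we use $|K| \le 1$. This gives
\[
 |\eta_t * K(x)| \le C_d t (1 + |x|)^{-d - 1} + C_d (t / \delta)^{d + 1} .
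\]
Since $\delta \le 1 + |x|$ and $t / \delta \le \min\{1, 1 / \delta\} \le 3 (1 + |x|)^{-1}$, we obtain~\eqref{eq:jump:far}.

Let $\delta \le t$, and write $\eta_t * K(x) = \int \eta(y) K(x - t y) \, dy$. The function $Z(y) |y|^{-d}$ is Lipschitz on $\{|y| \ge 1\}$, and so
\[
 \bigl| K(x - t y) - Z(\omega) \ind_{\{|x - t y| > 1\}} \bigr| \le C_d (\delta + t |y|) .
\]
Next, $|x - t y|^2 - 1 = |x|^2 - 1 - 2 t |x| \, y \cdot \omega + t^2 |y|^2$. Therefore, the conditions $|x - t y| > 1$ and $y \cdot \omega < 0$ are equivalent unless $|y \cdot \omega| \le 2 (\delta / t + t |y|^2)$. For $R \ge 1$, the part of this exceptional set in $\{|y| \le R\}$ has measure at most $C_d R^{d + 1} (\delta / t + t)$. As $l > d + 1$, summation over dyadic $R$ shows that the integral of $|\eta|$ over the exceptional set is at most $C_d (\delta / t + t)$. This proves~\eqref{eq:jump:near}.
\end{proof}

\subsection{Kernel estimates with polynomial dependence on the order}

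Define
\[
 L(x) = (1 + |x|)^{-d - 1} + \log^+ \frac{1}{\delta} .
\]
It is shown in~\cite{kk} that $|B^{(n)}| \le C_{d, n} L$. We need the following extension of this bound.

\begin{proposition}
\label{prop:kernel}
Let $n \ge 1$ and $g \in C^l(\sph)$. Define $W^{(n, g)}$ and $W^{(n, g, j)}$, $j \in \Z$, by
\[
 \fourier W^{(n, g)}(\xi) = \bigl(b_n(|\xi|) - \ph(\xi)\bigr) g(\xi) , \qquad \fourier W^{(n, g, j)}(\xi) = \psi(2^{-j} \xi) \fourier W^{(n, g)}(\xi) .
\]
Then
\begin{equation}\label{eq:kernel:sum}
 \sum_{j \in \Z} |W^{(n, g, j)}(x)| \le C_d n^{4 d} \|g\|_{C^l} L(x) ,
\end{equation}
and
\begin{equation}\label{eq:kernel:log}
 \biggl| W^{(n, g)}(x) - \frac{i^n c_n}{2 \pi i} \bigl(g(\omega) - (-1)^n g(-\omega)\bigr) \log^+ \frac{1}{\delta} \biggr| \le \frac{C_d n^{4 d} \|g\|_{C^l}}{(1 + |x|)^{d + 1}} .
\end{equation}
\end{proposition}

For $g = 1$, the coefficient of the logarithm agrees with the one found in Section~3.7 in~\cite{kk} from the hypergeometric formula for $B^{(n)}$.

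\begin{proof}
We may assume that $\|g\|_{C^l} = 1$. Let $j \le 1$. The radial function $b_n - \ph$ vanishes at zero, and its profile has derivatives bounded on $[0, 4]$ uniformly in $n$. Hence, the derivatives of $\xi \mapsto \fourier W^{(n, g, j)}(2^j \xi)$ of orders $0, \ldots, l$ are bounded by $C_d 2^j$. It follows that
\begin{equation}\label{eq:kernel:low}
 \sum_{j \le 1} |W^{(n, g, j)}(x)| \le C_d \sum_{j \le 1} 2^{j (d + 1)} (1 + 2^j |x|)^{-l} \le C_d (1 + |x|)^{-d - 1} .
\end{equation}

For $j \ge 2$ the term $\ph$ does not contribute. In the spirit of~\cite{kw,kwz}, we express $b_n$ through truncated Riesz kernels. Choose at most $C_d n^{d - 2}$ real spherical harmonics $Z_a$ of degree $n$ such that $\sum_a Z_a^2 = 1$, and let $K^{(a)}(y) = c_n Z_a(y) |y|^{-d} \ind_{\{|y| > 1\}}$. Then $\fourier K^{(a)}(\xi) = (-i)^n Z_a(\xi) b_n(|\xi|)$, and so, with $t = 2^{-j}$,
\[
 W^{(n, g, j)} = \sum_a \eta^{(a)}_t * K^{(a)} , \qquad \text{where } \fourier \eta^{(a)} = i^n \psi Z_a g .
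\]
Clearly, $\int \eta^{(a)} = 0$. By Bernstein's inequality, $|\eta^{(a)}(y)| \le C_d n^l (1 + |y|)^{-l}$ and $\|c_n Z_a\|_{C^1} \le C_d n^{d / 2 + 1}$. We apply Lemma~\ref{lem:jump} to each term; the resulting power of $n$ is $(d - 2) + l + (\frac{d}{2} + 1) \le 4 d$.

Fourier inversion on the line $\R \omega$ and the identity $\int_0^\infty \psi(\tau \omega) \tau^{-1} d\tau = \log 2$ give
\[
 \int_{y \cdot \omega < 0} \eta^{(a)}(y) \, dy = \frac{1}{2 \pi i} \int_{-\infty}^\infty \frac{\fourier \eta^{(a)}(\tau \omega)}{\tau} \, d\tau = \frac{i^n \log 2}{2 \pi i} \, Z_a(\omega) \bigl(g(\omega) - (-1)^n g(-\omega)\bigr) .
\]
We multiply this by $c_n Z_a(\omega)$ and sum over $a$. For $t \ge \delta$, we obtain
\[
 \biggl| W^{(n, g, j)}(x) - \frac{i^n c_n \log 2}{2 \pi i} \bigl(g(\omega) - (-1)^n g(-\omega)\bigr) \biggr| \le C_d n^{4 d} \biggl(\frac{\delta}{t} + t\biggr) .
\]
Such indices $j \ge 2$ exist only when $\delta \le \frac{1}{4}$. Their number differs from $\log_2^+(1 / \delta)$ by at most $2$, and the sum of $\delta / t + t$ over them is at most $3$. By~\eqref{eq:jump:far}, the sum of $|W^{(n, g, j)}(x)|$ over the remaining $j \ge 2$ is at most
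\[
 C_d n^{4 d} \min\{1, 1 / \delta\} (1 + |x|)^{-d} \le C_d n^{4 d} (1 + |x|)^{-d - 1} .
\]
Together with~\eqref{eq:kernel:low}, this proves~\eqref{eq:kernel:sum}. In particular, $\sum_j W^{(n, g, j)}$ converges in $L^1(\R^d)$, necessarily to $W^{(n, g)}$, and the same estimates give~\eqref{eq:kernel:log}.
\end{proof}

\subsection{The dominating maximal operator}

Let $L_* h = \sup_{s > 0} L_s * |h|$. In Section~3.7 in~\cite{kk} (the case $n = 1$), a kernel comparable to $L$ is dominated by a mixture of the kernels $(1 - |y|^2)_+^{\alpha - 1}$ of Stein's generalised spherical means and their dilations, for any $\alpha \in (0, 1)$. By Stein's maximal inequality~\cite{stein}, it follows that $L_*$ is bounded on $L^p(\R^d)$ for every $p \in (1, \infty)$.

For pointwise estimates we use the bound
\begin{equation}\label{eq:l:mm}
 L_* h \le C_d M^2 h ,
\end{equation}
obtained as in~\cite{mopv}. Namely, the first term of $L$ is radial, decreasing and integrable, so it contributes at most $C_d M h$. The second one is supported in $\overline{\ball}(0, 2)$ and exponentially integrable there. By Hölder's inequality in Orlicz spaces, its contribution at $x$ is bounded by a multiple of the normalised $L \log L$ norm of $h$ over the ball $\ball(x, 2 s)$. This norm does not exceed $C_d M^2 h(x)$; see~\cite{perez}.

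\section{Proofs of Theorems~\texorpdfstring{\ref{thm:main}--\ref{thm:plane}}{1.1-1.4}}
\label{sec:proof}

In this section either $\Omega$ is smooth, or $d = 2$ and $\Omega \in C^{15}(\sph)$. All arguments cover both cases, apart from the proof of parts (a) and (c) of Theorem~\ref{thm:main}, where $\Omega$ is smooth.

\subsection{Reduction to finitely many components}
\label{sec:division}

We use the following theorem of Malgrange (see Chapter~VI in~\cite{malgrange} and Chapter~VI in~\cite{tougeron}): if $A$ is an $a \times b$ matrix of real-analytic functions on an open set $U \subseteq \R^d$, then $A \cdot C^\infty(U)^b$ is closed in $C^\infty(U)^a$. By separating real and imaginary parts, we may allow complex values.

\begin{lemma}
\label{lem:division}
There are smooth functions $g_{n, \nu}$ on $\sph$, where $n \ge 1$ and $\nu = 1, \ldots, N$, such that
\begin{equation}\label{eq:division}
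 m_n = \sum_{\nu = 1}^N g_{n, \nu} m_\nu , \qquad \sum_{n = 1}^\infty n^{4 d} \|g_{n, \nu}\|_{C^l} < \infty ,
\end{equation}
and such that for $n \le N$ we have $g_{n, n} = 1$ and $g_{n, \nu} = 0$ if $\nu \ne n$.
\end{lemma}

\begin{proof}
Only $n > N$ needs to be considered. Suppose that $\Omega$ is smooth, and let $\mathcal{I}$ be the ideal of $C^\infty(\sph)$ generated by $m_1, \ldots, m_N$. By the choice of $N$, it contains every $m_n$. It is closed, by Malgrange's theorem applied to homogeneous extensions in $U = \R^d \setminus \{0\}$. Thus, $(g_1, \ldots, g_N) \mapsto \sum_\nu g_\nu m_\nu$ is a continuous surjection of Fréchet spaces $C^\infty(\sph)^N \to \mathcal{I}$, and so it is open. Consequently, there are $k$ and $C$ such that every $h \in \mathcal{I}$ can be written as $\sum_\nu g_\nu m_\nu$ with $\|g_\nu\|_{C^l} \le C \|h\|_{C^k}$. We apply this to $h = m_n$, and observe that $\|m_n\|_{C^k}$ decays faster than any power of $n$.

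Suppose now that $d = 2$ and $\Omega \in C^{15}(\sph)$, so that $l = 5$ and $4 d = 8$. We set
\[
 g_{n, \nu} = \frac{m_n \overline{m_\nu}}{|m_1|^2 + \ldots + |m_N|^2} .
\]
As a function of the angle $\phi$, $m_\nu$ solves $y'' = -\nu^2 y$. Hence, it is either identically zero or has only simple zeros. If $\phi_0$ is one of the finitely many zeros of the denominator, then $m_n(\phi_0) = 0$, and near $\phi_0$ the function $g_{n, \nu}$ is the product of $m_n(\phi) / (\phi - \phi_0)$ and a smooth function independent of $n$. Therefore, $\|g_{n, \nu}\|_{C^5} \le C \|m_n\|_{C^6}$. Since $c_n = n / (2 \pi)$, we have $\|m_n\|_\infty \le C n^{-16}$ and $\|m_n\|_{C^6} \le C n^{-10}$, and~\eqref{eq:division} follows.
\end{proof}

In particular, $m \in C^l(\sph)$, and the expansion of $\Omega$ converges uniformly. The truncated kernels thus converge in $L^2(\R^d)$, and by~\eqref{eq:b} the symbol of $T_s$ is $\mu(s |\xi|, \xi / |\xi|)$, where
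\begin{equation}\label{eq:mu}
 \mu(r, \theta) = \sum_{n = 1}^\infty b_n(r) m_n(\theta) .
\end{equation}

\subsection{The upper bound for the maximal operator}
\label{sec:upper}

By~\eqref{eq:division} and~\eqref{eq:mu},
\[
 T_s f = \ph(s D) T f + \sum_{\nu = 1}^N \sum_{n = 1}^\infty \sum_{j \in \Z} W_s^{(n, g_{n, \nu}, j)} * R^{(P_\nu)} f ,
\]
and the series converges absolutely in $L^2(\R^d)$ by~\eqref{eq:kernel:sum}. The Fourier transform of $W_s^{(n, g, j)}$ is supported in $\{2^{j - 1} \le s |\xi| \le 2^{j + 1}\}$. On this set, the symbols of at most four Littlewood--Paley operators are nonzero, and they add up to one. Hence,
\[
 \bigl|W_s^{(n, g, j)} * h\bigr| \le 4 \, \bigl|W_s^{(n, g, j)}\bigr| * \Delta_* h .
\]
We sum over $j$ using~\eqref{eq:kernel:sum}, and over $n$ using~\eqref{eq:division}. Since $T_s f(x)$ is continuous in $s$, it suffices to take the supremum over rational $s$, and we conclude that
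\begin{equation}\label{eq:upper}
 T_* f \le C M(T f) + C \sum_{\nu = 1}^N L_* \bigl(\Delta_* R^{(P_\nu)} f\bigr) .
\end{equation}
This implies the first inequality of Theorem~\ref{thm:norm}.

\subsection{The lower bound for the maximal operator}
\label{sec:lower}

We rearrange~\eqref{eq:mu} as
\[
 \mu(r, \theta) = \sum_{\nu = 1}^N F_\nu(r, \theta) m_\nu(\theta) , \qquad F_\nu(r, \theta) = b_\nu(r) + \sum_{n > N} b_n(r) g_{n, \nu}(\theta) .
\]
By~\eqref{eq:b:small} and~\eqref{eq:division}, $F_\nu$ is entire in $r$ and jointly of class $C^l$. Recall that $b_n'$ vanishes at zero to order exactly $n - 1$. Hence, for every $\theta$, the function $\partial_r F_\nu(\cdot, \theta)$ vanishes at zero to order exactly $\nu - 1$. It follows that $F_1(\cdot, \theta), \ldots, F_N(\cdot, \theta)$ are linearly independent, and by analyticity they are linearly independent on every interval.

Fix a nonzero function $\chi \ge 0$ in $C_c^\infty((1, 2))$. The Gram matrix of the functions $F_\nu(\cdot, \theta)$ in $L^2(\chi(r) dr)$ is invertible for every $\theta$, so its inverse is of class $C^l$ on $\sph$. Taking the corresponding linear combinations of the functions $\chi \overline{F_\nu}$, we obtain functions $G_1, \ldots, G_N$ of class $C^l$, compactly supported in $(1, 2) \times \sph$, such that $\int G_n(r, \theta) F_\nu(r, \theta) \, dr$ is equal to $1$ if $n = \nu$ and to $0$ otherwise. Therefore,
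\[
 m_n(\theta) = \int_1^2 G_n(r, \theta) \mu(r, \theta) \, dr , \qquad n = 1, \ldots, N .
\]
We multiply both sides by $\psi(\xi)$, and substitute $\theta = \xi / |\xi|$ and $r = s |\xi|$. This yields
\[
 \Delta_0 R^{(P_n)} f = \int_{1 / 2}^4 a_{n, s}(D) T_s f \, ds , \qquad a_{n, s}(\xi) = \psi(\xi) |\xi| \, G_n\biggl(s |\xi|, \frac{\xi}{|\xi|}\biggr) .
\]
The symbols $a_{n, s}$ are supported in a fixed annulus, and their derivatives up to order $l$ are uniformly bounded. Their kernels are thus bounded by $C (1 + |x|)^{-l}$, and so $|\Delta_0 R^{(P_n)} f| \le C M(T_* f)$. Since $R^{(P_n)}$, $T_*$ and $M$ commute with dilations, we get
\begin{equation}\label{eq:lower}
 \Delta_* R^{(P_n)} f \le C M(T_* f) , \qquad n = 1, \ldots, N .
\end{equation}
As $|T f| \le T_* f$, the proof of Theorem~\ref{thm:norm} is complete.

We remark that by~\eqref{eq:l:mm}, \eqref{eq:upper} and~\eqref{eq:lower}, Theorem~\ref{thm:norm} also holds in $L^p(w)$ for every Muckenhoupt weight $w \in A_p$.

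\subsection{Integral control}
\label{sec:integral}

We turn to Theorem~\ref{thm:main}. The following rescaling principle will be used twice.

\begin{lemma}
\label{lem:rescaling}
Suppose that~\eqref{eq:control} holds for some $p \in (1, \infty)$, and let $n \le N$. For small $t > 0$, let $\lambda_t > 0$, and let $A_t$ be invertible affine maps of\/ $\R^d$ which converge, as $t \to 0^+$, to a constant $\xi_0$ with $1 < |\xi_0| < 2$. Suppose that $\lambda_t \, m_n \circ A_t \to a$ and $\lambda_t \, m \circ A_t \to b$ in $C^l$ on compact sets. Then
\[
 \|a(D) h\|_p \le C \|b(D) h\|_p \qquad \text{whenever } \fourier h \in C_c^\infty(\R^d) ,
\]
with $C$ independent of $A_t$, $\lambda_t$ and $h$.
\end{lemma}

\begin{proof}
Define $f$ by $\fourier f = (\fourier h) \circ A_t^{-1}$. For small $t$, $\fourier f$ is supported in $\{1 < |\xi| < 2\}$, and so $f = (\Delta_0 + \Delta_1) f$. By~\eqref{eq:lower} and~\eqref{eq:control}, $\|R^{(P_n)} f\|_p \le C \|T f\|_p$. An affine change of the frequency variable multiplies both norms by the same factor, and hence
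\[
 \|(\lambda_t \, m_n \circ A_t)(D) h\|_p \le C \|(\lambda_t \, m \circ A_t)(D) h\|_p .
\]
Since $l > d$, convergence in $C^l$ of functions with a common compact support implies convergence of their inverse Fourier transforms in $L^p(\R^d)$. It remains to let $t \to 0^+$.
\end{proof}

For $A_t \zeta = \xi_0 + t \zeta$ and $\lambda_t = 1$, the lemma gives $|m_n(\xi_0)| \le C |m(\xi_0)|$. This proves part~(b) of Theorem~\ref{thm:main}. Part~(a) is the case $p = 2$ of part~(c), so we are left with~(c).

Let $\Omega$ be smooth and $p \ge 2$, and suppose that~\eqref{eq:control} holds. By~\eqref{eq:condition}, the open set $U = \{\xi \ne 0 : m(\xi) \ne 0\}$ has full measure, and $\psi m_n / m$ is bounded. If $\fourier h \in C_c^\infty(U)$, then $h = T f$ for a Schwartz function $f$, and~\eqref{eq:lower} gives
\[
 \|(\psi m_n / m)(D) h\|_p = \|\Delta_0 R^{(P_n)} f\|_p \le C \|h\|_p .
\]
The space $C_c^\infty(U)$ is dense in $L^{p / (p - 1)}(\R^d)$. By the Hausdorff--Young inequality, the above estimate extends to all Schwartz functions $h$, as required.

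Conversely, suppose that~\eqref{eq:condition} holds and that the functions $\psi m_n / m$ are multipliers on $L^p(\R^d)$. Let $\tilde \Delta_j = \Delta_{j - 1} + \Delta_j + \Delta_{j + 1}$. Then $\Delta_j R^{(P_n)} f = (\psi m_n / m)(2^{-j} D) \tilde \Delta_j T f$, and so
\[
 \|\Delta_* R^{(P_n)} f\|_p^p \le \sum_{j \in \Z} \|\Delta_j R^{(P_n)} f\|_p^p \le C \sum_{j \in \Z} \|\tilde \Delta_j T f\|_p^p \le C \|T f\|_p^p .
\]
The last inequality follows by interpolation between $p = 2$ and $p = \infty$. Now~\eqref{eq:control} is a consequence of Theorem~\ref{thm:norm}.

\subsection{Pointwise control}
\label{sec:pointwise}

Under the assumptions of Theorem~\ref{thm:pointwise}, let $g_n = \sum_{\nu \le N} g_{n, \nu} m_\nu / m$. Then $m_n = g_n m$ and $\sum_n n^{4 d} \|g_n\|_{C^l} < \infty$. By~\eqref{eq:mu}, the operator $T$ admits a factorisation of the same form as a single Riesz transform:
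\[
 T_s f = W_s * T f , \qquad W = \fourier^{-1} \ph + \sum_{n = 1}^\infty W^{(n, g_n)} .
\]
By~\eqref{eq:kernel:log},
\begin{equation}\label{eq:w}
 \biggl| W(x) - \Lambda(\omega) \log^+ \frac{1}{\delta} \biggr| \le \frac{C}{(1 + |x|)^{d + 1}} ,
\end{equation}
where
\[
 \Lambda(\omega) = \sum_{n = 1}^\infty \frac{i^n c_n}{2 \pi i} \bigl(g_n(\omega) - (-1)^n g_n(-\omega)\bigr)
\]
is a continuous function. Thus, $|W| \le C L$, and~\eqref{eq:control:mm} follows from~\eqref{eq:l:mm}.

Since $i^n m_n(\omega) = P_n(\omega)$ and $(-1)^n m_n(-\omega) = m_n(\omega)$, we have
\[
 2 \pi i \, m(\omega) m(-\omega) \Lambda(\omega) = \Omega(\omega) \bigl(m(-\omega) - m(\omega)\bigr) .
\]
As $m \ne 0$ almost everywhere, condition~\eqref{eq:parity} is equivalent to $\Lambda \equiv 0$. If it is satisfied, then by~\eqref{eq:w} the kernel $W$ has an integrable radially decreasing majorant, which gives~\eqref{eq:control:m}.

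Conversely, assume~\eqref{eq:control:m}. Then $|W * h| \le C M h$ for all $h$ of the form $T f$. These functions are dense in $L^2(\R^d)$, and both sides depend continuously on $h \in L^2(\R^d)$, so the inequality holds for every $h \in L^2(\R^d)$. Let $h$ be the normalised indicator function of $\ball(0, \eps)$, and let $\eps \to 0^+$. We find that $|W(x)| \le C |x|^{-d}$ almost everywhere. By~\eqref{eq:w}, this forces $\Lambda \equiv 0$, and Theorem~\ref{thm:pointwise} is proved.

\subsection{The plane}
\label{sec:plane}

Let $d = 2$ and $\Omega \in C^{15}(\sph)$. Condition~(a) of Theorem~\ref{thm:plane} implies~\eqref{eq:condition}, by Section~\ref{sec:integral}. Hence, each zero of $m$ is a zero of $P_1, \ldots, P_N$, and so of every $P_n$. It is a simple zero of those $P_n$ which do not vanish identically, and by~\eqref{eq:condition} it is a simple zero of $m$. This proves~(d).

Assume~(d). We saw in the proof of Lemma~\ref{lem:division} that $\|m_n\|_{C^6} \le C n^{-10}$, so $m \in C^6(\sph)$. Near a zero $\phi_0$ of $m$, the function $m(\phi) / (\phi - \phi_0)$ is of class $C^5$ and does not vanish. Hence, $m_n / m \in C^5(\sph)$, and in particular~\eqref{eq:condition} holds. Section~\ref{sec:pointwise} now gives~(c), and shows that~\eqref{eq:control:m} is equivalent to~\eqref{eq:parity}. Finally, (c) implies~(b), while both~(b) and~\eqref{eq:control:m} imply~(a). This proves Theorem~\ref{thm:plane}.

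We close this section with a kernel which is not even, but satisfies~\eqref{eq:control:m}. Multiply $e^{2 i \phi}$ by a smooth $\frac{\pi}{2}$-periodic function which vanishes on a short arc $I$ and is close to $1$ in $L^2(\sph)$. The result is an even kernel with mean zero. Its symbol has no zeros, because in general $\|m\|_\infty \le C_d \|\Omega\|_2$. Now add to the symbol a small, smooth, nonzero odd function $u$ supported in $I \cup (-I)$. Comparing Fourier coefficients, we see that this adds $(2 \pi i)^{-1} u'(\phi + \frac{\pi}{2})$ to $\Omega$. The new kernel still vanishes on $I \cup (-I)$, so it satisfies both~(d) and~\eqref{eq:parity}.

\section{Counterexamples in higher dimensions}
\label{sec:examples}

In this section $d \ge 3$, and we prove Theorem~\ref{thm:examples}.

\subsection{A kernel without parity}

Let $T$ be as in part~(a). The polynomials $P_2$ and $P_3$ are real and harmonic, and $m = -P_2 + i P_3$ on $\sph$. Thus, \eqref{eq:condition} is satisfied with $N = 3$, and~\eqref{eq:control} holds for $p = 2$.

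For other exponents we use a theorem of Kenig and Tomas~\cite{kt}, which is based on Fefferman's solution of the ball multiplier problem~\cite{fefferman}: the function $(\zeta_1 + \zeta_2^2 + i)^{-1}$ is a Fourier multiplier on $L^p(\R^2)$ only if $p = 2$.

Let $e_1, \ldots, e_d$ be the standard basis, and define
\[
 u_t = e_1 \cos t + e_2 \sin t , \qquad u_t' = -e_1 \sin t + e_2 \cos t , \qquad \xi_t = \sqrt{2} \, u_t + e_3 .
\]
Then $|\xi_t| = \sqrt{3}$, $P_2(\xi_t) = 0$, and
\[
 P_3(\xi_t) = \sqrt{2} \, (2 \sin 3 t - 3 \sin 2 t) = -5 \sqrt{2} \, t^3 + O(t^5) .
\]
Differentiation in $t$ shows that $u_t' \cdot \nabla P_3(\xi_t) = O(t^2)$. Furthermore, $\nabla P_3(\xi_0) = 0$ and $\partial_2^2 P_3(\xi_0) = 0$, so both $\nabla P_3(\xi_t)$ and the second derivative of $P_3$ at $\xi_t$ in the direction $u_t'$ are $O(t)$. Consider the affine maps
\[
 A_t \zeta = \xi_t + t^3 \zeta_1 u_t + t^{3 / 2} \zeta_2 u_t' + t^4 (\zeta_3 e_3 + \ldots + \zeta_d e_d) .
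\]
By Taylor's formula, as $t \to 0^+$,
\[
 t^{-3} P_2(A_t \zeta) \to 2 \sqrt{2} \, \zeta_1 + \zeta_2^2 , \qquad t^{-3} P_3(A_t \zeta) \to -5 \sqrt{2} ,
\]
in the sense of convergence of coefficients. Hence, with $\gamma = 5 \sqrt{2 / 3}$,
\[
 t^{-3} m_3(A_t \zeta) \to -\tfrac{1}{3} i \gamma , \qquad t^{-3} m(A_t \zeta) \to -\tfrac{1}{3} \bigl(2 \sqrt{2} \, \zeta_1 + \zeta_2^2 + i \gamma\bigr) ,
\]
locally uniformly with all derivatives. If~\eqref{eq:control} holds, then Lemma~\ref{lem:rescaling} shows that the function $(2 \sqrt{2} \, \zeta_1 + \zeta_2^2 + i \gamma)^{-1}$ is a multiplier on $L^p(\R^d)$, and therefore on $L^p(\R^2)$. After rescaling the two variables, the Kenig--Tomas theorem gives $p = 2$.

\subsection{An estimate for Riesz transforms of high order}

For part~(b) we need an $L^2$ bound which grows slower than the order. The following crude one is sufficient.

\begin{lemma}
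\label{lem:order}
If\/ $n \ge 2$ and $P$ is a homogeneous harmonic polynomial of degree $n$, then $\|R_*^{(P)} f\|_2 \le C_d n^{2 / 3} \|R^{(P)} f\|_2$ for all Schwartz functions $f$.
\end{lemma}

\begin{proof}
By~\eqref{eq:b} and the Weber--Schafheitlin integral (Eq.~10.22.57 in~\cite{nist}),
\[
 \int_0^\infty |r b_n'(r)|^2 \, \frac{dr}{r} = (2 \pi)^d c_n^2 \int_0^\infty \frac{(J_{d / 2 + n - 1}(r))^2}{r^{d - 1}} \, dr = C_d c_n^2 \, \frac{\Gamma(n)}{\Gamma(n + d - 1)} \le C_d n .
\]
By the Cauchy--Schwarz inequality, $|b_n(r)|^2 \le C_d n \log n$ for $1 \le r \le n^d$. For $r \ge n^d$ we use $|J_{d / 2 + n - 1}| \le 1$, which gives $|b_n(r)| \le C_d n^{d / 2} r^{-1 / 2}$. For $r \le 1$ we use~\eqref{eq:b:small}. Thus, the radial profile $\beta$ of $b_n - \ph$ satisfies
\[
 I_0 = \int_0^\infty |\beta(r)|^2 \, \frac{dr}{r} \le C_d n (\log n)^2 , \qquad I_1 = \int_0^\infty |r \beta'(r)|^2 \, \frac{dr}{r} \le C_d n .
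\]
Let $h = R^{(P)} f$ and $u(s, x) = \beta(s |D|) h(x)$, so that $R_s^{(P)} f = \ph(s D) h + u(s, \cdot)$. Since $u(0, x) = 0$, we have $\sup_s |u(s, x)|^2 \le 2 \int_0^\infty |u| \, |\partial_s u| \, ds$. The Cauchy--Schwarz inequality and Plancherel's theorem yield
\[
 \Bigl\| \sup_{s > 0} |u(s, \cdot)| \Bigr\|_2^2 \le 2 (I_0 I_1)^{1 / 2} \|h\|_2^2 \le C_d n \log n \, \|h\|_2^2 .
\]
The remaining term satisfies $|\ph(s D) h| \le C_d M h$.
\end{proof}

\subsection{An even kernel of finite smoothness}

Given $k$, fix a multiple $n_0$ of $4$ with $n_0 \ge k + \frac{d}{2}$. Let $P(x) = \re (x_1 + i x_2)^{n_0}$ and $\lambda = n_0 + \frac{d}{2} - 1$. For $n > n_0$ and $\theta \in \sph$ with $\theta_d = \cos \phi$, consider the normalised Gegenbauer polynomial
\begin{equation}\label{eq:gegenbauer}
 v_n(\theta) = \frac{C_{n - n_0}^{(\lambda)}(\cos \phi)}{C_{n - n_0}^{(\lambda)}(1)} = \int_{-1}^1 (\cos \phi + i \tau \sin \phi)^{n - n_0} \varrho(\tau) \, d\tau ,
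\end{equation}
where $\varrho$ is the probability density proportional to $(1 - \tau^2)^{\lambda - 1}$ (Eq.~18.10.4 in~\cite{nist}). Then $|v_n| \le 1$, and by Bernstein's inequality $|v_n(\theta) - 1| \le n |\phi|$.

Since $P$ is harmonic and does not depend on $x_d$, the product $P v_n$ is a spherical harmonic of degree $n$; this is the usual construction by separation of variables. By the formulae for the norm of a Gegenbauer polynomial and for its value at $1$ (Tables~18.3.1 and~18.6.1 in~\cite{nist}), the $L^2(\sph)$ norm of $P v_n$ is at most $C n^{-\lambda}$. Consequently,
\[
 \|P v_n\|_\infty \le C n^{d / 2 - 1 - \lambda} = C n^{-n_0} , \qquad \|c_n P v_n\|_{C^k} \le C n^{d / 2 + k - n_0} \le C .
\]
For $j \ge 1$, let $n_j = n_{j - 1}^5$ and $\eps_j = n_j^{-3 / 4}$. We define, on $\sph$,
\[
 \Omega = c_{n_0} P + \sum_{j = 1}^\infty \eps_j c_{n_j} P v_{n_j} , \qquad v = \sum_{j = 1}^\infty \eps_j v_{n_j} .
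\]
The function $\Omega$ is real, even and of class $C^k$, and $|v| \le \sum_j \eps_j \le \frac{1}{2}$. All degrees are multiples of $4$, so $m = (1 + v) P$ on $\sph$. By Lemma~\ref{lem:order} and Plancherel's theorem,
\[
 \|T_* f\|_2 \le C \biggl(1 + \sum_{j = 1}^\infty \eps_j n_j^{2 / 3}\biggr) \|R^{(P)} f\|_2 \le C \|T f\|_2 .
\]

Suppose, aiming at a contradiction, that $T_* f \le C M^q(T f)$. We first deduce a decay estimate for the kernel of $1 / (1 + v)$. The symbol of $T - T_s$ at $\xi = r \theta$ is $E(s r, \theta) P(\theta)$, where
\[
 E(r, \theta) = 1 - b_{n_0}(r) + \sum_{j = 1}^\infty \eps_j (1 - b_{n_j}(r)) v_{n_j}(\theta) .
\]
By~\eqref{eq:b:small}, Cauchy's estimates and Bernstein's inequality, $E$ is infinitely differentiable. As $r \to 0^+$, the series is $O(r^{n_1})$ uniformly in $\theta$, while $1 - b_{n_0}$ has a zero of order exactly $n_0$. Hence, $E(r, \theta) \ne 0$ for all $\theta$ and all small $r > 0$.

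Let $\tilde \psi$ be the symbol of $\Delta_0 + \Delta_1$; it is equal to $1$ when $1 \le |\xi| \le 2$. For a fixed small $s$, the function $\tilde \psi(\xi) / E(s |\xi|, \xi / |\xi|)$ is smooth and compactly supported, and so
\[
 |\tilde \psi(D) R^{(P)} f| \le C M(T f - T_s f) \le C M^{q + 1}(T f) .
\]
Define $w$ by $\fourier w = \tilde \psi / (1 + v)$. We have proved that $|w * h| \le C M^{q + 1} h$ for $h = T f$, and as in Section~\ref{sec:pointwise}, this extends to all $h \in L^2(\R^d)$. Take a Schwartz function $h$ with $\fourier h = 1$ on the support of $\tilde \psi$, so that $w * h = w$. The maximal function of $(1 + |x|)^{-d + 1 / 8}$ is bounded by a multiple of the same function, and therefore
\begin{equation}\label{eq:decay}
 |w(x)| \le C (1 + |x|)^{-d + 1 / 8} .
\end{equation}

We now show that $v$ oscillates too much near $e_d$ for~\eqref{eq:decay} to be true. Write $\zeta = (\zeta', \zeta_d)$, fix a nonzero function $\chi \ge 0$ in $C_c^\infty((1, 2))$, and define
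\[
 V(\zeta) = \int_{-1}^1 e^{i \tau |\zeta'| / \zeta_d} \varrho(\tau) \, d\tau , \qquad H(\zeta') = \int_1^2 V(\zeta) \chi(\zeta_d) \, d\zeta_d .
\]
The function $H$ is continuous, positive at zero, and tends to zero at infinity. It is thus not a polynomial, and its Fourier transform is not supported at the origin. Hence, there is a Schwartz function $\eta$ on $\R^{d - 1}$ such that $\fourier \eta \in C_c^\infty(\R^{d - 1} \setminus \{0\})$ and $\int H \eta \ne 0$. Note that $\int \eta = 0$. Consider
\[
 S_j = \int_{\R^d} \fourier w\biggl(\frac{\zeta'}{n_j}, \zeta_d\biggr) \eta(\zeta') \chi(\zeta_d) \, d\zeta = \int_{\R^d} w(x) \, \fourier \eta\biggl(\frac{x'}{n_j}\biggr) \fourier \chi(x_d) \, dx .
\]
In the last integral $|x'|$ is comparable to $n_j$, so~\eqref{eq:decay} gives $|S_j| \le C n_j^{-7 / 8}$. In particular, $S_j / \eps_j \to 0$.

On the other hand, let $\xi = (\zeta' / n_j, \zeta_d)$, where $\zeta_d \in (1, 2)$. The angle between $\xi$ and $e_d$ is at most $|\zeta'| / n_j$. If $a_j = 1 + \eps_1 + \ldots + \eps_{j - 1}$, then
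\[
 \bigl|1 + v(\xi) - a_j - \eps_j v_{n_j}(\xi)\bigr| \le \frac{n_{j - 1}}{n_j} \, |\zeta'| + 2 \eps_{j + 1} = n_j^{-4 / 5} |\zeta'| + 2 \eps_j^5 .
\]
Furthermore, $|\tilde \psi(\xi) - 1| \le C |\zeta'| / n_j$, and $v_{n_j}(\xi) \to V(\zeta)$ as $j \to \infty$ by~\eqref{eq:gegenbauer}. With $a = \lim a_j$, we obtain
\[
 \frac{1}{\eps_j} \biggl(\fourier w(\xi) - \frac{1}{a_j}\biggr) \to -\frac{V(\zeta)}{a^2} ,
\]
and the left-hand side is bounded by $C (1 + |\zeta'|)$. Since $\int \eta = 0$, the dominated convergence theorem gives $S_j / \eps_j \to -a^{-2} \int H \eta \ne 0$. This contradiction completes the proof of Theorem~\ref{thm:examples}.

\end{document}
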